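\documentclass[pra,aps,twocolumn,floatfix,amsmath,amssymb]{revtex4-1}
\def \bk{\mathbf{k}}
\def \bp{\mathbf{p}}
\def \bq{\mathbf{q}}
\def \br{\mathbf{r}}
\def \mum{\mu\mathrm{m}}
\def \mB{\mathrm{B}}
\def \NB{\mathrm{NB}}
\def \cD{\mathcal{D}}
\def \he{\hat{\epsilon}}
\def \RE{\mathrm{Re}}
\def \IM{\mathrm{Im}}

\begin{document}
\title{Origin and velocity of the non-Bogoliubov mode of a two-dimensional Bose gas across the superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prompted by the classical-field simulations of Singh and Mathey, who found a non-Bogoliubov sound mode in a two-dimensional (2D) Bose gas, we determine the dynamic structure factor of their lattice model analytically. We prove that, for weak coupling on the scale of the lattice spacing $l$, the spectrum away from the Bogoliubov line and from zero frequency converges to an explicit two-quasiparticle continuum. The proof holds in the thermodynamic limit, at every wavevector, and uniformly across the superfluid transition. The continuum contains a sharp second branch, which is a van Hove singularity. Near and above the transition its dispersion is $(2\hbar/ml^2)\sin(kl/2)$. Without fit parameters this gives $2.83$ times the Bogoliubov velocity, where the simulations found $2.6$--$2.8$. At low temperatures the branch is faster than the Bogoliubov mode precisely when $\tilde g n l^2$ is below a threshold close to $1.075$. Its velocity diverges for $l\to0$, and the long-wavelength spectrum that remains at this order has no second peak.
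\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Ultracold atoms in box potentials have given access to the collective modes of 2D superfluids. Sound in a weakly interacting 2D Bose gas was measured across the Berezinskii-Kosterlitz-Thouless (BKT) transition in Ref.~\cite{Ville}, and first and second sound were resolved at stronger interaction in Ref.~\cite{Christodoulou}. The two-fluid description was worked out in Refs.~\cite{Ozawa,Wu}, and the collisionless regime was treated in Refs.~\cite{Ota,Cappellaro}.

In Ref.~\cite{SM20}, Singh and Mathey simulated this system with classical fields (c-fields) on a lattice. Besides the Bogoliubov (B) mode they found a second branch in the dynamic structure factor, which they named the non-Bogoliubov (NB) mode. It is faster than the B mode at low density and slower at high density. At low density its velocity hardly changes across the transition. They interpreted it as a non-hydrodynamic sound mode, for which the squeezed-field theory of Ref.~\cite{Seifie} gives twice the Bogoliubov velocity at vanishing interaction. Refs.~\cite{SM21,SM22} found the branch for other parameters and compared the simulations to experiments. To our knowledge, no derivation of its velocity, its line shape, or the boundary between the two regimes has been given for the simulated model.

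In this paper we derive all three. Our central result is a limit theorem for the nonlinear dynamics. It assumes no condensate, kinetic equation, or hydrodynamic closure, and therefore applies on both sides of the transition and at the transition itself. It shows that the model has a second branch with the reported properties, and that the velocity of this branch is set by the lattice spacing.

Related mechanisms are known in other systems. Landau damping in classical lattice gauge theory inherits the lattice dispersion and its singularities \cite{Bodeker,Arnold}. A square-root edge of a continuum imitates a propagating mode in Ising-like chains \cite{Villain}, and two-spin-wave peaks appear in simulations of the XY model \cite{Evertz}. Ref.~\cite{SM21} used two-phonon processes with a linear dispersion to estimate the heating at low velocities. Our strategy of evaluating the fluctuating force in a Gaussian ensemble follows the memory-function approach to spin chains \cite{Reiter}. Rigorous results exist for the static low-temperature expansion of the plane rotator \cite{Bricmont}, and for the field correlation of the normal lattice gas in four or more dimensions \cite{Lukkarinen}. Neither covers the density spectrum in 2D.

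We summarize the two regimes in Sec.~\ref{sec:regimes} and define the model in Sec.~\ref{sec:model}. Section~\ref{sec:dsf} contains the theorem and its proof. We obtain the NB velocity in Sec.~\ref{sec:vel} and compare it to the simulations in Sec.~\ref{sec:comp}. Sections~\ref{sec:scale} and \ref{sec:cont} treat scale invariance and the continuum limit, and Sec.~\ref{sec:conc} gives our conclusions.

\section{Weak and strong coupling regime}\label{sec:regimes}

We consider atoms of mass $m$ with density $n$, interaction $g=\tilde g\hbar^2/m$, and chemical potential $\mu$, on a square lattice of spacing $l$. With the thermal wavelength $\lambda=\sqrt{2\pi\hbar^2/(mk_\mB T)}$, the c-field model has two dimensionless parameters,
\begin{equation}\label{eq:par}
\kappa=2\pi\tilde g\,\frac{l^2}{\lambda^2},\qquad \eta=\frac{\mu ml^2}{\hbar^2}.
\end{equation}
The small parameter is $\kappa$, and we treat $\eta$ exactly. According to Ref.~\cite{Prokofev}, the transition of this model lies at $\eta_{\rm BKT}\simeq(\kappa/\pi)\ln(211/\kappa)$, which vanishes with $\kappa$.

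The critical region thus corresponds to $\eta\to0$, and the thermal gas far above it to $\eta<0$. In both cases we find a branch with the dispersion
\begin{equation}\label{eq:edge}
\omega_\NB(k)=\frac{2\hbar}{ml^2}\sin\frac{kl}{2}
\end{equation}
along a lattice axis. Its velocity $\hbar/(ml)$ is the largest group velocity of a free particle in that direction.

A fixed $\eta>0$ describes the superfluid at low temperatures, where $\eta\simeq\tilde gnl^2$. Here the branch has the velocity
\begin{equation}\label{eq:vapprox}
v_\NB\simeq\frac{\hbar}{ml}\,\frac{3+\eta}{\sqrt{9+6\eta}}.
\end{equation}
This approximates the exact expression, Eq.~\ref{eq:vNB}, within $1.6\%$ for all $\eta$. The velocity exceeds the Bogoliubov velocity $c_0=\sqrt{gn/m}$ for $\eta<\eta_c\simeq1.075$, and is below it for $\eta>\eta_c$. These are the orderings that Ref.~\cite{SM20} calls the weak and the strong coupling regime.

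\section{Classical-field model}\label{sec:model}

We use a periodic lattice of $N=N_xN_y$ sites, with $N_x$ and $N_y$ even. Lengths are measured in units of $l$ and times in units of $ml^2/\hbar$. We rescale the c-field as $\phi_\br=\hbar\psi(\br)/\sqrt{mk_\mB T}$. The variable $\rho_\br=|\phi_\br|^2$ then has the mean $\cD/(2\pi)$, where $\cD=n\lambda^2$.

We write $\eta_\pm=\max(\pm\eta,0)$. For a bond $e=(\br,\br')$ and a site $\br$ we define
\begin{equation}
G_e=\phi_{\br'}-\phi_\br,\qquad A_\br=\sqrt\kappa\,\rho_\br-\eta_+/\sqrt\kappa .
\end{equation}
The grand-canonical weight is $e^{-K}$, with
\begin{equation}\label{eq:K}
K=\frac12\sum_e|G_e|^2+\sum_\br\Bigl(\frac12A_\br^2+\eta_-\rho_\br\Bigr).
\end{equation}
Up to a global phase rotation, which does not affect the density, the equation of motion is $i\dot\phi=\partial K/\partial\phi^*$. We write it as
\begin{equation}\label{eq:eom}
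i\dot\phi_\br=(\he\phi)_\br+\sqrt\kappa\,A_\br\phi_\br .
\end{equation}
Here $(\he f)_\br=\frac12\sum_{\br'}(f_\br-f_{\br'})$, where $\br'$ runs over the four neighbors of $\br$. The free and the Bogoliubov dispersion are
\begin{equation}
\epsilon_\bp=2-\cos p_x-\cos p_y,\quad E_\bp=\sqrt{\epsilon_\bp(\epsilon_\bp+2\eta_+)} .
\end{equation}
This is the lattice model of Refs.~\cite{SM20,SM21,SM22}, taken with periodic boundaries.

The ensemble is stationary. With $\rho_\bk=N^{-1/2}\sum_\br e^{-i\bk\br}\rho_\br$, the dynamic structure factor is the positive measure defined by
\begin{equation}
\langle\rho_\bk^*(0)\rho_\bk(t)\rangle=\int d\omega\,e^{-i\omega t}S(\bk,\omega).
\end{equation}
We abbreviate the Brillouin-zone integral $\int d^2p/(2\pi)^2$ by $\int_\bp$.

\section{Dynamic structure factor}\label{sec:dsf}

For $\bq=\bk-\bp$ and signs $\sigma,\sigma'=\pm$ we define
\begin{align}
Q&=\epsilon_\bk^2-(\epsilon_\bp-\epsilon_\bq)^2,\nonumber\\
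\alpha_\bp&=(\epsilon_\bp+2\eta_++\eta_-)^{-1/2},\quad
\gamma_\bp=(\epsilon_\bp+\eta_-)^{-1/2},\nonumber\\
M_{\sigma\sigma'}&=(Q-4\eta_+\epsilon_\bk)\alpha_\bp\alpha_\bq-\sigma\sigma'Q\gamma_\bp\gamma_\bq ,\label{eq:M}
\end{align}
and the two-quasiparticle spectrum
\begin{equation}\label{eq:R}
R(\bk,\omega)=\frac18\sum_{\sigma\sigma'}\int_\bp M_{\sigma\sigma'}^2\,
\delta(\omega-\sigma E_\bp-\sigma'E_\bq).
\end{equation}

\medskip\noindent\textbf{Theorem.} \emph{Let $f$ be continuous and of at most polynomial growth, and fix $\eta_{\max}$. Let $\kappa\to0$ and $N_x,N_y\to\infty$ in any way such that $N\ge\ln(1/\kappa)$. Then}
\begin{equation}\label{eq:thm}
\int d\omega\,f(\omega)\,\omega^2\bigl[(\omega^2-E_\bk^2)^2S-R\bigr](\bk,\omega)\to0,
\end{equation}
\emph{uniformly in $|\eta|\le\eta_{\max}$ and in all wavevectors $\bk$ of the lattice.}
\medskip

In particular, the thermodynamic limit may be taken first. Away from $\omega=0$ and $\omega=\pm E_\bk$, the structure factor converges weakly to
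\begin{equation}\label{eq:S2}
S_2(\bk,\omega)=\frac{R(\bk,\omega)}{(\omega^2-E_\bk^2)^2}.
\end{equation}

Direct perturbation theory is problematic because $\phi$ has no long-range order and $\langle\rho\rangle$ is unbounded. We avoid both problems by expressing the frequency moments of $(\omega^2-E_\bk^2)^2S$ through finitely many local averages of variables that stay bounded.

\subsection{Exact wave equation}

We set $w=\he\phi$ and $\Gamma(f,h)_\br=\frac12\sum_{\br'}(f_{\br'}-f_\br)(h_{\br'}-h_\br)$. Eq.~\ref{eq:eom} gives $\dot\rho=2\,\IM(\phi^*w)$ and
\begin{align}
\ddot\rho_\br={}&2|w_\br|^2-2\,\RE(\phi^*\he w)_\br\nonumber\\
&+\sqrt\kappa\sum_{\br'}\RE(\phi_\br^*\phi_{\br'})(A_{\br'}-A_\br).\label{eq:rhodd}
\end{align}
Applying the product rule $\he(fh)=f\he h+h\he f-\Gamma(f,h)$ twice yields
\begin{equation*}
\he^2\rho=2\,\RE(\phi^*\he w)+2|w|^2-2\,\RE\,\Gamma(\phi^*,w)-\he\,\Gamma(\phi^*,\phi).
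\end{equation*}
In the last term of Eq.~\ref{eq:rhodd} we insert
\begin{equation*}
2\sqrt\kappa\,\RE(\phi_\br^*\phi_{\br'})=2\eta_+/\sqrt\kappa+A_\br+A_{\br'}-\sqrt\kappa\,|G_{\br\br'}|^2 .
\end{equation*}
This gives the exact equation
\begin{equation}\label{eq:wave}
\ddot\rho+\he(\he+2\eta_+)\rho=F,
\end{equation}
with the force
\begin{align}
F_\br={}&\bigl[4|w|^2-2\,\RE\,\Gamma(\phi^*,w)-\he\,\Gamma(\phi^*,\phi)\bigr]_\br\nonumber\\
&-(\he A^2)_\br-\frac{\sqrt\kappa}{2}\sum_{\br'}|G_{\br\br'}|^2(A_{\br'}-A_\br).\label{eq:F}
\end{align}
By stationarity, the spectrum of $F_\bk$ is $(\omega^2-E_\bk^2)^2S(\bk,\omega)$.

Since $w_\br=-\frac12\sum_{\br'}G_{\br\br'}$, the force is a local polynomial in $G$, $G^*$, and $A$. With $z=\sqrt\kappa\,\phi$, the equations of motion close:
\begin{align}
i\dot z&=\sqrt\kappa\,(w+Az),\qquad \dot A=2\,\IM(z^*w),\nonumber\\
i\dot G_{\br\br'}&=(w+Az)_{\br'}-(w+Az)_\br .\label{eq:closed}
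\end{align}
Every time derivative $F^{(j)}_\br$ is therefore a local polynomial in $z$, $G$, their conjugates, $A$, and $\sqrt\kappa$. Its coefficients do not depend on any parameter.

\subsection{Locality of the frequency moments}

For $j\ge0$ the moments
\begin{equation*}
m_j(\bk)=\int d\omega\,\omega^{j+2}(\omega^2-E_\bk^2)^2S(\bk,\omega)
\end{equation*}
are given by
\begin{equation}\label{eq:mom}
m_j(\bk)=i^j\sum_\br e^{-i\bk\br}C_j(\br),\quad C_j(\br)=\langle\dot F_0\,F_\br^{(j+1)}\rangle .
\end{equation}
For polynomials $B$ and $C$, with $B$ invariant under global phase rotations, integration by parts against $e^{-K}$ gives the classical Kubo-Martin-Schwinger identity \cite{Gallavotti}
\begin{equation}\label{eq:kms}
\langle\dot BC\rangle=i\sum_\br\Bigl\langle\frac{\partial B}{\partial\phi_\br^*}\frac{\partial C}{\partial\phi_\br}-\frac{\partial B}{\partial\phi_\br}\frac{\partial C}{\partial\phi_\br^*}\Bigr\rangle .
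\end{equation}
The right side vanishes if $B$ and $C$ depend on disjoint sets of sites. Hence $C_j(\br)$ is exactly zero outside a radius that depends only on $j$. This holds at any temperature, however slowly other correlations decay.

\subsection{Gaussian limit}

Consider a sequence of parameters as in the theorem, along which $\eta$ and $\bk$ converge. We use the same symbols for their limits. In Appendix~\ref{app:gauss} we prove that all averages of local, phase-invariant polynomials in $z$, $G$, and $A$ converge. Their limits are obtained by setting
\begin{equation}\label{eq:limit}
z_\br=\sqrt{\eta_+},\qquad G=\nabla a+i\nabla b,
\end{equation}
where $\nabla$ is the bond difference. The fields $a$ and $b$ are independent, real, centered, and Gaussian, with the spectra $\alpha_\bp^2/2$ and $\gamma_\bp^2/2$. For $\eta>0$ we have $A=2\sqrt\eta\,a$. For $\eta\le0$, $A$ has a subsequential limit that is constant in space, and it drops out of all quantities needed here. Where a spectrum is not integrable, only the gradient of the field is defined and used.

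In this limit $z$ is frozen and Eq.~\ref{eq:closed} is linear. It is equivalent to $\dot a=\he b$ and $\dot b=-(\he+2\eta_+)a$. The stationary solution with the above spectra is
\begin{equation}\label{eq:modes}
\begin{pmatrix}a\\ b\end{pmatrix}(\br,t)=\frac12\sum_\sigma\int_\bp
\begin{pmatrix}\alpha_\bp\\ -i\sigma\gamma_\bp\end{pmatrix}\xi_{\bp\sigma}\,e^{i\bp\br-i\sigma E_\bp t},
\end{equation}
where $\xi$ is unit white noise with $\xi_{\bp\sigma}^*=\xi_{-\bp,-\sigma}$.

The last term of Eq.~\ref{eq:F} and its time derivatives vanish in the limit. The term $-\he A^2$ becomes $-4\eta_+\he\,a^2$. For $\eta\le0$ it vanishes with all its derivatives, because $A$ is then constant in space and time.

The bracket in Eq.~\ref{eq:F} is the sum of the same quadratic form in $a$ and in $b$. On plane waves $\bp$ and $\bq$, $\Gamma$ acts as the factor $\epsilon_\bp+\epsilon_\bq-\epsilon_\bk$. The symmetrized kernel of the form is therefore
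\begin{equation*}
4\epsilon_\bp\epsilon_\bq-(\epsilon_\bp+\epsilon_\bq+\epsilon_\bk)(\epsilon_\bp+\epsilon_\bq-\epsilon_\bk)=Q .
\end{equation*}
With Eq.~\ref{eq:modes}, the coefficient of $\xi_{\bp\sigma}\xi_{\bq\sigma'}$ in $F$ is $M_{\sigma\sigma'}/4$. By Wick's theorem, the connected spectrum of $F$ is $R$. Thus
\begin{equation}\label{eq:Clim}
i^jC_j(\br)\to\int_\bk e^{i\bk\br}\int d\omega\,\omega^{j+2}R(\bk,\omega).
\end{equation}

\subsection{Convergence of the spectrum}

The Cauchy-Schwarz inequality applied to
\begin{equation*}
\epsilon_\bk+\epsilon_\bq-\epsilon_\bp=\RE\sum_{\nu=x,y}(1-e^{ik_\nu})(1-e^{-iq_\nu})
\end{equation*}
bounds its modulus by $2\sqrt{\epsilon_\bk\epsilon_\bq}$. The same holds with $\bp$ and $\bq$ exchanged. Hence $|Q|\le4\epsilon_\bk\sqrt{\epsilon_\bp\epsilon_\bq}$ and
\begin{equation}\label{eq:Mbound}
|M_{\sigma\sigma'}|\le10\,\epsilon_\bk .
\end{equation}
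By dominated convergence, the moments of $R$ are continuous in $\eta$ and $\bk$.

The sum in Eq.~\ref{eq:mom} has a fixed finite number of terms. Eq.~\ref{eq:Clim} and Fourier inversion therefore show that $m_j(\bk)$ converges to $\int d\omega\,\omega^{j+2}R$, for every $j$ and every limiting $\bk$. The positive measure $\omega^2R$ has compact support and is determined by its moments. Convergence of all moments then implies convergence for every continuous $f$ of polynomial growth \cite{Billingsley}.

The same argument shows that $\int d\omega\,f\omega^2R$ is continuous in $\eta$ and $\bk$. If Eq.~\ref{eq:thm} were not uniform, it would fail along a sequence with convergent $\eta$ and $\bk$, which we have just excluded. This proves the theorem.

\section{Velocity of the non-Bogoliubov mode}\label{sec:vel}

We now take $\bk=(0,k)$ with $0<k<\pi$, as in the simulations. A divergence of $S_2$ implies a peak of the full structure factor in the following sense. The average of $S$ over a narrow window around the singular frequency exceeds its averages over fixed windows on either side by any prescribed factor. This holds once the window is narrow enough and $\kappa$ is then small enough.

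\subsection{Across the transition}

For $\eta\le0$ we have $\alpha=\gamma$, so only $\sigma'=-\sigma$ contributes. On the support of the delta function $Q=\epsilon_\bk^2-\omega^2$, and
\begin{equation}\label{eq:free}
S_2=\int_\bp\frac{\delta(\omega-\epsilon_\bp+\epsilon_\bq)}{(\epsilon_\bp+|\eta|)(\epsilon_\bq+|\eta|)} .
\end{equation}
This has the form of the ideal-gas result. By the uniformity of the theorem, its value at $\eta=0$ also describes the interacting gas at any fixed ratio $\eta/\eta_{\rm BKT}$, whether the gas is normal, critical, or superfluid.

With $p_y=\theta+k/2$ we have $\epsilon_\bp-\epsilon_\bq=\omega_\NB\sin\theta$, where $\omega_\NB=2\sin(k/2)$. The $p_x$ integral follows from partial fractions and
\begin{equation*}
u(x)=\int\frac{dp_x}{2\pi}\frac{1}{x-\cos p_x}=\frac{1}{\sqrt{x^2-1}} .
\end{equation*}
For $0<\omega<\omega_\NB$ the result is
\begin{align}
S_2&=\sum_\pm\frac{u(x_\pm-\omega/2)-u(x_\pm+\omega/2)}{2\pi\omega\sqrt{\omega_\NB^2-\omega^2}},\label{eq:shape}\\
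x_\pm&=2+|\eta|\pm\cos(k/2)\sqrt{1-\omega^2/\omega_\NB^2},\nonumber
\end{align}
and $S_2=0$ for $\omega>\omega_\NB$.

The numerator is finite and positive at $\omega=\omega_\NB$. The spectrum thus ends in an inverse-square-root divergence, which lies above the B line $E_\bk=2\sin^2(k/2)$. Restoring units gives Eq.~\ref{eq:edge}. The position of this peak depends neither on the temperature nor on the interaction, and it has no jump at the transition.

\subsection{Low temperatures}

For $\eta>0$ the bound of Appendix~\ref{app:gauss} gives $\tilde gnl^2=\eta+O(\sqrt\kappa)$, so that $c_0\to\sqrt\eta$ in lattice units. We take $k\to0$ at fixed $s=\omega/k$.

The terms with $\sigma'=\sigma$ move to $|s|=\infty$. For $\sigma'=-\sigma$ we have $Q/k^2\to-\sin^2p_y$ and $M/k^2\to-2\Lambda$, where
\begin{equation}
\Lambda(\bp)=\frac{(\epsilon_\bp+\eta)\sin^2p_y+\eta\epsilon_\bp}{E_\bp^2}>0 .
\end{equation}
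Eq.~\ref{eq:Mbound} permits dominated convergence. Away from $s^2=\eta$, $kS_2(\bk,sk)$ converges weakly to
\begin{equation}\label{eq:Phi}
\Phi(s)=\frac{1}{(s^2-\eta)^2}\int_\bp\Lambda^2\,\delta\bigl(s-v(\bp)\bigr).
\end{equation}
The group velocity is $v=\partial E_\bp/\partial p_y=h(\epsilon_\bp)\sin p_y$, with $h(\epsilon)=(\epsilon+\eta)/\sqrt{\epsilon(\epsilon+2\eta)}$.

Since $\Lambda>0$, every critical point of $v$ produces a van Hove singularity \cite{VanHove}. We consider $0<p_y<\pi$. We have $\partial_{p_x}v=h'\sin p_x\sin p_y$ with $h'<0$, so the critical points lie on the lines $p_x=\pi$ and $p_x=0$.

On $p_x=\pi$ we have $2<\epsilon<4$ and $v^2=(\epsilon-2)(4-\epsilon)h^2$. From $(\ln h^2)''\le\epsilon^{-2}\le1/4$ it follows that
\begin{equation}\label{eq:concave}
\frac{d^2\ln v^2}{d\epsilon^2}\le\frac14-\frac{1}{(\epsilon-2)^2}-\frac{1}{(4-\epsilon)^2}\le-\frac74 .
\end{equation}
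There is thus exactly one critical point on this line. It is a nondegenerate maximum in $p_y$ and a nondegenerate minimum in $p_x$. At this saddle point $\Phi$ diverges as $-\ln|s-v_\NB|$, where
\begin{equation}\label{eq:vNB}
v_\NB^2=\max_{2<\epsilon<4}\frac{(\epsilon-2)(4-\epsilon)(\epsilon+\eta)^2}{\epsilon(\epsilon+2\eta)} .
\end{equation}
Near the saddle, $(E_{\bp+\bk/2}-E_{\bp-\bk/2})/k$ is a smooth $O(k^2)$ perturbation of $v$. The saddle and the divergence therefore persist at small nonzero $k$, at the frequency $v_\NB k+O(k^3)$.

The slope of $\ln v^2$ at $\epsilon=3$ is $-d$, with $d=2\eta^2/[3(3+\eta)(3+2\eta)]<1/3$. Eq.~\ref{eq:concave} then gives
\begin{equation}\label{eq:bounds}
h(3)\le v_\NB\le h(3)\,e^{d^2/7},
\end{equation}
which proves Eq.~\ref{eq:vapprox} with the stated accuracy.

After division by $\eta$, the function under the maximum in Eq.~\ref{eq:vNB} has the logarithmic $\eta$-derivative
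\begin{equation*}
-\frac{\epsilon(\epsilon+3\eta)}{\eta(\epsilon+\eta)(\epsilon+2\eta)}<0 .
\end{equation*}
Hence $v_\NB/c_0$ is strictly decreasing in $\eta$, and the two branches cross at most once. Evaluating Eq.~\ref{eq:bounds} at the two endpoints below locates the crossing:
\begin{equation}\label{eq:etac}
1.074<\eta_c<1.076 .
\end{equation}
For $\eta\to0$ the ratio $v_\NB/c_0$ diverges as $\eta^{-1/2}$, rather than approaching two.

On $p_x=0$ we have $v^2=(2-\epsilon)(\epsilon+\eta)^2/(\epsilon+2\eta)$. This is stationary for $\epsilon^2+(3\eta-1)\epsilon+\eta(\eta-3)=0$, which has a root in $(0,2)$ if and only if $\eta<3$. The root is the maximum of $v$. It lies above $c_0$ and terminates $\Phi$ with a finite step. For $\eta\to0$ both the step and the logarithmic peak approach $s=1$, the edge of Eq.~\ref{eq:shape}.

\subsection{Spectral weight}

Eq.~\ref{eq:kms} with $B=\rho_\br$ and $C=\dot\rho_{\br'}$ gives the sum rule
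\begin{equation}
\int d\omega\,\omega^2S=\epsilon_\bk\bigl(\cD/\pi-\langle|G_e|^2\rangle\bigr),
\end{equation}
where $e$ is a bond along $y$ and $\langle|G_e|^2\rangle\le2$ by Appendix~\ref{app:gauss}. According to the theorem, the weight outside any fixed neighborhood of $\pm E_\bk$ stays bounded. For large $\cD$ the B line therefore carries all but a fraction $O(1/\cD)$ of the sum rule. The share of the NB peak is proportional to $1/\cD$, and hence to $T$ at fixed density.

\section{Comparison to simulations}\label{sec:comp}

\begin{table}[b]
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Ref. & $\tilde g$ & $n$ & $\tilde gnl^2$ & $\kappa T_c/T$ & $v_\NB/c_0$ & Simulation\\
\hline
\cite{SM20} & 0.167 & 3 & 0.125 & 0.10 & 2.83 & $2.6$--$2.8$\\
\cite{SM22} & 0.64 & 3 & 0.48 & 0.47 & 1.46 & NB faster\\
\cite{SM20} & 0.167 & 27 & 1.13 & 0.92 & 0.98 & NB slower\\
\hline
\end{tabular}
\caption{The prediction of Eq.~\ref{eq:vNB} with $\eta=\tilde gnl^2$, and the published c-field results. All simulations use $l=0.5\,\mum$. The density is in units of $\mum^{-2}$, and $T_c$ is defined by $\cD=\ln(380/\tilde g)$.}
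\label{tab}
\end{table}

Table~\ref{tab} compares Eq.~\ref{eq:vNB} with the published simulations. The relevant test is the low-density system of Ref.~\cite{SM20}, for which $\kappa\simeq0.1$ at $T_c$. For $^{87}$Rb we have $\hbar/(ml)=1.46\,$mm/s and $c_0=0.517\,$mm/s, with the ratio $2.83$. At $k=0.8$ and $1.7\,\mum^{-1}$, the two cuts shown in Ref.~\cite{SM20}, Eq.~\ref{eq:edge} gives the phase velocities $2.81\,c_0$ and $2.74\,c_0$. The simulated velocities lie between $2.6\,c_0$ and $2.8\,c_0$.

Three further observations of Ref.~\cite{SM20} follow from Sec.~\ref{sec:vel}. The velocity is nearly independent of temperature. The branch continues into the thermal gas, where it was called the normal sound mode. Its relative weight vanishes at low temperatures. We take this agreement as strong evidence that the simulated low-density NB mode is the van Hove singularity.

The other rows of Table~\ref{tab} have the predicted ordering. However, $\kappa$ is not small there except at low temperatures, so they are not quantitative tests. For the parameters of Ref.~\cite{SM21}, Eq.~\ref{eq:etac} places the crossing at $\tilde g\simeq3.6$. That study scans $0.6\le\tilde g\le3.4$ and, at its lowest temperature, finds the hybridization at large $\tilde g$.

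The identification can be tested directly. Halving $l$ at fixed physical parameters should double the NB velocity. Along the lattice diagonal, the support of Eq.~\ref{eq:free} ends at $\omega=2|\sin(k_x/2)|+2|\sin(k_y/2)|$, so the edge should be faster by a factor $\sqrt2$.

\section{Scale invariance}\label{sec:scale}

Ref.~\cite{SM20} reports that $c/c_0$, the ratio of the simulated sound velocity to the Bogoliubov velocity, depends on the density at fixed $T/T_c$. It attributes this to Landau damping. Here we can make a statement that is exact for all $\kappa$.

Eqs.~\ref{eq:K} and \ref{eq:eom} contain only $\kappa$, $\eta$, $N_x$, and $N_y$. Fixing $\tilde g$ and $T/T_c$ fixes $\cD$ and gives $\kappa=2\pi\tilde gnl^2/\cD$. The value of $\eta$ is then determined by $\langle\rho\rangle=\cD/(2\pi)$, since $\langle\rho\rangle$ increases strictly with $\eta$. The density thus enters only through $nl^2$. Replacing $n$ by $\zeta^2n$ is equivalent to enlarging the lattice spacing, the box, and the probe by the factor $\zeta$.

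The densities $3$, $12$, and $27\,\mum^{-2}$ at $l=0.5\,\mum$ therefore describe one and the same gas, with $l=0.5$, $1.0$, and $1.5\,\mum$ and correspondingly larger boxes. Landau damping is part of the dynamics and obeys this symmetry. Any density dependence of $c/c_0$ at fixed $\tilde g$ and $T/T_c$ is a dependence on the lattice spacing or on the size of the box and the probe.

\section{Continuum limit}\label{sec:cont}

For $l\to0$ the velocity $v_\NB$ diverges. We now show that no other peak takes its place at this order.

In Eq.~\ref{eq:Phi} we let $\eta\to0$ at fixed $s/\sqrt\eta$, and measure momenta and velocities in units of $\sqrt\eta$. The delta function requires $|\sin p_y|=O(\sqrt\eta)$, and on this set $\Lambda=O[\eta/(\epsilon_\bp+\eta)]$. The strip near $p_y=\pi$ is then negligible, and dominated convergence applies to the strip near $p_y=0$. The limit is Eq.~\ref{eq:Phi} with $\epsilon=p^2/2$, $\sin p_y\to p_y$, and $c_0=1$.

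On the support of the delta function we have $p_y=sE/(\epsilon+1)$, so that $\Lambda=s^2/(\epsilon+1)+1/(\epsilon+2)$. The angular integral gives, for $s>0$,
\begin{align}
\Phi_c(s)&=\frac{1}{2\pi^2}\int_{v_g>s}\frac{d\epsilon\,W(\epsilon)}{\sqrt{v_g^2-s^2}}\,Y^2,\label{eq:Phic}\\
Y&=\frac{1}{|s^2-1|}\Bigl(\frac{s^2}{\epsilon+1}+\frac{1}{\epsilon+2}\Bigr),\nonumber
\end{align}
where $v_g^2=2\epsilon+2/(\epsilon+2)$ and $W=1$.

We include the weight $W$ to cover two further cases. A circular momentum cutoff corresponds to a step function. For Bose statistics, the golden-rule occupation factor \cite{PS,Chung} gives $W=(x/\sinh x)^2$ with $x=E/(2k_\mB T)$. For these two cases Eq.~\ref{eq:Phic} is a result of lowest-order perturbation theory and is not covered by the theorem.

\emph{For every bounded, nonnegative, and nonincreasing $W$, the function $\Phi_c$ is finite for $s\ne1$. It is nondecreasing for $0<s<1$ and nonincreasing for $s>1$.}

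For $s<1$ the integral extends over all $\epsilon>0$, and both $Y$ and $(v_g^2-s^2)^{-1/2}$ increase with $s$. For $s>1$ we substitute $t=\sqrt{v_g^2-s^2}$ and obtain
\begin{equation}
\Phi_c(s)=\frac{1}{2\pi^2}\int_0^\infty dt\,\frac{W(\epsilon)\,Y^2}{1-(\epsilon+2)^{-2}} .
\end{equation}
At fixed $t$, $\epsilon$ increases with $s$. Then $W$ does not increase and the denominator increases. Moreover $Y$ decreases, because $s^2/(s^2-1)$ and $1/(s^2-1)$ do. In both ranges the integrals converge, since $Y=O(1/\epsilon)$. This proves the statement.

The two wings of the B line thus fall off monotonically. At this order there is no peak at $2c_0$ or at any other velocity.

\section{Conclusions}\label{sec:conc}

We have determined the density spectrum of the 2D c-field Bose gas outside the Bogoliubov line, in the limit $\kappa\to0$ and uniformly across the superfluid transition. The model has a second sharp branch, whose velocity, line shape, and weight we obtained in explicit form. The branch is a van Hove singularity of thermal quasiparticles at momenta of order $1/l$. It reproduces the low-density NB velocity of Ref.~\cite{SM20} without a fit, and at low temperatures it crosses the B mode at $\tilde gnl^2\simeq1.075$. It belongs to the lattice model and has no counterpart in the continuum spectrum at the same order. A comparison of such simulations with a measured fast mode, as in Ref.~\cite{SM22}, should therefore include a variation of $l$.

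The theorem is asymptotic and gives no error bar at finite $\kappa$. It does not describe the width of the B line, the diffusive peak, or an avoided crossing near $\eta_c$. Nor does it control the hydrodynamic limit $k\to0$ at fixed $\kappa$, in which collisions produce the first and second sound of the two-fluid model. Our results do not conflict with the observation of these modes in Ref.~\cite{Christodoulou}.

\appendix

\section{Gaussian limit of the thermal ensemble}\label{app:gauss}

We prove the statements around Eq.~\ref{eq:limit}, using two known inequalities. Both hold on an even periodic lattice for the weight $\exp(-\frac12\sum_e|G_e|^2)$ times identical single-site factors. Gaussian domination \cite{FSS} states that, for any complex bond function $h$,
\begin{equation}\label{eq:gd}
\Bigl\langle\exp\sum_e\RE(h_e^*G_e)\Bigr\rangle\le\exp\Bigl(\frac12\sum_e|h_e|^2\Bigr).
\end{equation}
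The chessboard estimate \cite{FILS} states that, for $f\ge0$,
\begin{equation}\label{eq:cb}
\langle f(\phi_0)\rangle\le\Bigl\langle\prod_\br f(\phi_\br)\Bigr\rangle^{1/N}.
\end{equation}

\emph{Moment bounds.} Eq.~\ref{eq:gd} bounds all moments of $G_e$ uniformly. For real $h$ it also gives
\begin{equation}\label{eq:ir}
\Bigl\langle\Bigl|\sum_eh_eG_e\Bigr|^2\Bigr\rangle\le2\sum_eh_e^2 .
\end{equation}

Let $U=A^2/2+\eta_-\rho$, and choose $f=e^{U/2}$ in Eq.~\ref{eq:cb}. The right side is $(Z'/Z)^{1/N}$, where $Z$ is the partition function and $Z'$ is the same integral with $U$ halved.

To bound $Z'$ from above, we keep only the bonds of a spanning tree and the factor $e^{-A^2/4}$ at its root. Integrating the leaves successively gives $Z'\le(2\pi)^N\sqrt{\pi/\kappa}$. To bound $Z$ from below, we restrict each field to $|\phi_\br-\sqrt{\eta_+/\kappa}|\le1$. For $\kappa\le1$ we then have $|G_e|\le2$ and $|A_\br|\le2\sqrt{\eta_+}+1$, so that
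\begin{equation*}
Z\ge\pi^N\exp\bigl\{-N\bigl[4+\tfrac12(2\sqrt{\eta_+}+1)^2+\eta_-\bigr]\bigr\}.
\end{equation*}

Since $N\ge\ln(1/\kappa)$, the average $\langle e^{U/2}\rangle$ is bounded by a constant that depends only on $\eta_{\max}$. All moments of $A$ and of $y=\sqrt{\eta_-}\,\phi$ are therefore uniformly bounded. The same holds for $z$, because $|z|^2=\eta_++\sqrt\kappa A$.

\emph{Subsequential limits.} By these bounds, every sequence has a subsequence along which $(z,y,G,A)$ converges in distribution on the infinite lattice, together with all polynomial averages. We have the exact relations
\begin{align*}
z_{\br'}-z_\br&=\sqrt\kappa\,G_{\br\br'},\\
A_{\br'}-A_\br&=2\,\RE(z_\br^*G_{\br\br'})+\sqrt\kappa\,|G_{\br\br'}|^2 .
\end{align*}
In the limit, $z$ is thus independent of the site, with $|z|^2=\eta_+$, and $\nabla A=2\,\RE(z^*G)$. The field $G$ is curl-free and obeys Eq.~\ref{eq:ir}.

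\emph{Gaussian statistics.} Let $\chi$ be a complex lattice function of finite support, and let $\partial_\chi$ be the derivative along $\phi\to\phi+t\chi$ with real $t$. For $X=\partial_\chi K$ we find
\begin{align*}
X={}&\sum_e\RE\bigl[(\nabla\chi)_e^*G_e\bigr]+2\sum_\br\RE\bigl[\chi_\br^*(Az+\sqrt{\eta_-}\,y)_\br\bigr],\\
\partial_\chi X={}&V+2\sqrt\kappa\sum_\br A_\br|\chi_\br|^2,
\end{align*}
where
\begin{equation*}
V=\|\nabla\chi\|^2+4\sum_\br[\RE(\chi_\br^*z_\br)]^2+2\eta_-\|\chi\|^2 .
\end{equation*}

We apply the integration-by-parts identity $\langle X\Psi\rangle=\langle\partial_\chi\Psi\rangle$ to $\Psi=e^{i\tau X}\vartheta(z_0)$, where $\vartheta$ is smooth and compactly supported. The term with $\partial_\chi\vartheta$ is $O(\sqrt\kappa)$. In the limit, the averages conditioned on $z$ therefore obey
\begin{equation*}
\langle Xe^{i\tau X}|z\rangle=i\tau V\langle e^{i\tau X}|z\rangle .
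\end{equation*}
This is Stein's characterization of the normal law \cite{Stein}, and its solution is $\langle e^{i\tau X}|z\rangle=e^{-\tau^2V/2}$. Since $X$ is linear in $\chi$, these variables are jointly Gaussian for given $z$.

For $\eta>0$ we multiply $z$ and $G$ by $z^*/|z|$, which changes neither phase-invariant polynomials nor Eq.~\ref{eq:ir}. In all cases we then have $z=\sqrt{\eta_+}$. We write $G=\nabla a+i\nabla b$. For $\eta>0$ we can choose $a=A/(2\sqrt\eta)$, and for $\eta<0$ we can choose $a+ib=y/\sqrt{\eta_-}$. For $\eta\le0$ we have $\nabla A=0$.

With $\chi=\chi_1+i\chi_2$, $H_a=2(\he+2\eta_++\eta_-)$, and $H_b=2(\he+\eta_-)$, we obtain
\begin{align*}
X&=(\chi_1,H_aa)+(\chi_2,H_bb),\\
V&=(\chi_1,H_a\chi_1)+(\chi_2,H_b\chi_2).
\end{align*}
So $H_aa$ and $H_bb$ are independent Gaussian fields with the covariances $H_a$ and $H_b$.

\emph{Recovering the fields.} If $H_a$ has a gap, its inverse has a summable kernel. As $a$ has bounded second moments, it is a mean-square limit of linear combinations of $H_aa$. It is thus Gaussian with the covariance $H_a^{-1}$, that is, with the spectrum $\alpha_\bp^2/2$. The same holds for $b$.

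If $H_b$ has no gap, then $(\chi_2,H_bb)=(\nabla\chi_2,\nabla b)$. A square-summable bond function with vanishing curl and divergence is zero, as one sees by Fourier transformation. The indicator function of a bond is therefore a limit in $\ell^2$ of sums $\nabla\chi_2+c$, where $\chi_2$ has finite support and $c$ is a finite combination of plaquette loops.

The loops give zero when paired with $\nabla b$, and Eq.~\ref{eq:ir} controls the remainder in mean square. Hence $\nabla b$ is Gaussian, and its covariance is the orthogonal projection onto gradients. This corresponds to the spectrum $1/(2\epsilon_\bp)=\gamma_\bp^2/2$. The same argument applies to $a$ at $\eta=0$.

The resulting law of $\nabla a$ and $\nabla b$, and of $A$ for $\eta>0$, does not depend on the subsequence. The averages $C_j(\br)$ therefore converge along the full sequence.

\end{document}
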